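\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\CBC}{\mathcal{C}_{BC}}
\newcommand{\CMAC}{\mathcal{C}_{MAC}}

\begin{document}

\title{A Direct Proof of the $2\log N$ Gap for the\\
$N$-Relay Gaussian Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chern and \"Ozg\"ur showed that partial decode-and-forward comes within
$2\log N$ bits of the cutset bound in every $N$-relay Gaussian diamond
network. Their proof, like the later one of Li and Kim, obtains the rates of
the relays from broadcast--multiple-access duality and Edmonds' polymatroid
intersection theorem.

We give a proof that needs neither theorem. The relays are filled greedily,
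in the order in which they hear the source. The rates and powers are given by
explicit formulas, and the power constraint is checked by one summation by
parts. The same calculation lowers the gap to $\log(1+N(N-1)/2)$ bits, which
is within one bit of the best possible for this strategy. It also yields, in
a few more lines, the gap $\log(N+1)+\log N+1$ that Chern and \"Ozg\"ur state
for noisy network coding.
\end{abstract}

\section{Introduction}

Consider a source that reaches its destination only through $N$ parallel
relays, with a Gaussian broadcast channel (BC) as the first hop and a Gaussian
multiple-access channel (MAC) as the second. This is the diamond network of
Schein and Gallager \cite{SG}. Results for general relay networks
\cite{ADT,NNC} determine its capacity up to a gap linear in $N$. Chern and
\"Ozg\"ur \cite{CO} reduced the gap to $2\log N$ bits with a very simple
strategy: split the message into $N$ parts, and let each relay decode one part
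and forward it.

The difficulty lies in choosing the split, since the $N$ rates must suit both
hops. In \cite{CO}, BC--MAC duality is used to place a polymatroid inside the
BC capacity region. Edmonds' intersection theorem \cite{Edmonds} then shows
that this polymatroid and the MAC region have a common point of large sum
rate. The point is not identified. This leaves a natural question: can one
write down a good split and check it by hand?

In this paper, we show that the greedy split works. Sort the relays by their
gains from the source. Give the first relay all the rate it can forward, then
the second, and so on until the target rate is reached. The second hop
supports these rates by construction. For the first hop, we compute the power
that superposition coding needs. After a summation by parts, this power is a
nonnegative combination of the rates still unassigned at each step, measured on
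the SNR scale. Each of these is bounded by a single cut, and the bounds add up
to the power constraint. The only coding results used are the successive
cancellation rates of the two hops.

We then reuse the same numbers as quantization levels, which gives the second
theorem of \cite{CO}, on noisy network coding.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:main} states the
two theorems. They are proved in Sections~\ref{sec:pdf} and~\ref{sec:nnc}.

\subsection{Related Work on the Diamond Network}

The strategy, the estimate of the individual cuts, and the idea of quantizing
far above the noise level are all taken from \cite{CO}. Coarse quantization
was found independently by Sengupta, Wang and Fragouli \cite{SWF}, who also
derive channel-dependent quantizers for two relays and for symmetric networks.

Three other ingredients have earlier sources. For $N=2$, Avestimehr, Diggavi
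and Tse \cite[Theorem 3.2]{ADT} fill the stronger relay first and obtain a gap
of one bit by case analysis; our split extends theirs to $N$ relays. Li and
Kim \cite{LK} observed that the $N+1$ nested cuts given by sorting the relays
suffice to approximate the capacity. They reprove the $2\log N$ gap, and halve
it with a different strategy in which the relays transmit coherently. Both
arguments use duality and Edmonds' theorem. (Their channels are real, so their
constants are half of those quoted here.) Finally, our formula \eqref{eq:Q}
for the superposition powers is the scalar MAC-to-BC transformation of Jindal,
Vishwanath and Goldsmith \cite{JVG}, which we verify in one line. The new step
is the estimate \eqref{eq:abel}, which takes the place of the polymatroid
argument.

\section{Model}\label{sec:model}

The source $s$, the relays $\mathcal N=\{1,\dots,N\}$ and the destination $d$
each have one antenna. In each channel use,
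\[
Y_i=h_{is}X_s+Z_i\quad(i\in\mathcal N),\qquad
Y_d=\sum_{i=1}^N h_{id}X_i+Z.
\]
The complex gains are fixed and known to all nodes, the noises are independent
$\mathcal{CN}(0,\sigma^2)$ variables, and each transmitter has average power at
most $P$. Logarithms are to base $2$. With $\SNR=P/\sigma^2$, put
$a_i=|h_{is}|^2\,\SNR$ and $b_i=|h_{id}|^2\,\SNR$. We number the relays so that
\[
a_1\ge a_2\ge\dots\ge a_N\ge0,
\]
and for $0\le k\le N$ we write
\[
A_k=\sum_{i>k}a_i,\qquad B_k=\sum_{i\le k}b_i .
\]
The cutset bound is
\[
\ol C=\sup\ \min_{\Lambda\subseteq\mathcal N}
I(X_s,X_\Lambda;Y_d,Y_{\ol\Lambda}\mid X_{\ol\Lambda}),
\]
where $\ol\Lambda=\mathcal N\setminus\Lambda$ and the supremum is over joint
input distributions that meet the power constraints.

Let $\CBC$ and $\CMAC$ be the capacity regions of the two hops, with one
independent message per relay. As in \cite{CO}, the rate of partial
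decode-and-forward is
\[
R_{PDF}=\max\{R_1+\dots+R_N:\ (R_1,\dots,R_N)\in\CBC\cap\CMAC\}.
\]
We need one standard achievability fact for each hop
\cite[Chapters 4 and 5]{EK}.

\subsection{BC Channel}
Let $0=Q_0\le Q_1\le\dots\le Q_N\le1$. The source sends a sum of $N$ Gaussian
codewords, the $k$th with power $(Q_k-Q_{k-1})P$. Relay $k$ decodes and removes
codewords $N,N-1,\dots,k$ in turn, treating the remaining ones as noise. Thus
$\CBC$ contains the rates
\begin{equation}\label{eq:bc}
R_k=\log\frac{1+a_kQ_k}{1+a_kQ_{k-1}},\qquad k\in\mathcal N .
\end{equation}

\subsection{MAC Channel}
The relays use independent Gaussian codebooks, and the destination decodes and
removes them in the order $N,N-1,\dots,1$. Thus $\CMAC$ contains all
nonnegative rates with
\begin{equation}\label{eq:mac}
R_k\le\log\frac{1+B_k}{1+B_{k-1}},\qquad k\in\mathcal N .
\end{equation}

\section{Main Result}\label{sec:main}

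Let $\Gamma=1+N(N-1)/2$. The following theorems hold for every $N\ge1$, all
channel gains and every SNR.

\begin{theorem}\label{thm:pdf}
Partial decode-and-forward satisfies
\[
R_{PDF}\ \ge\ \ol C-\log\Gamma\ \ge\ \ol C-2\log N .
\]
\end{theorem}

\begin{theorem}\label{thm:nnc}
The rate $R_{NNC}$ of noisy network coding satisfies
\[
R_{NNC}\ \ge\ \ol C-\log\Gamma-2\ \ge\ \ol C-\bigl(\log(N+1)+\log N+1\bigr).
\]
\end{theorem}

In each theorem the right-hand side is the bound stated in \cite{CO}. The
second inequalities hold because $\Gamma\le N^2$ and $4\Gamma\le2N(N+1)$.

\begin{remark}
The main simplification is in Theorem~\ref{thm:pdf}. The argument of \cite{CO}
for noisy network coding is already short, and its quantizers, unlike ours, do
not depend on the gains. However, it uses $N\log(1+1/N)\le1$, which holds in
nats. In bits it gives $\log e$ in place of the final $1$.
Theorem~\ref{thm:nnc} gives the stated constant in bits.
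\end{remark}

\begin{remark}
Two remarks in \cite{CO} extend these theorems to nodes with several antennas.
We do not treat those extensions, since our proof relies on the relays being
totally ordered by $a_i$.
\end{remark}

\section{Partial Decode and Forward}\label{sec:pdf}

In this section, we prove Theorem~\ref{thm:pdf}. Put $R=\ol C-\log\Gamma$. We
may assume $R>0$, as otherwise both theorems are trivial.

\emph{The cuts.} For $\Lambda=\{1,\dots,k\}$ with $0\le k\le N$, and for any
admissible inputs,
\begin{align*}
I(X_s,X_\Lambda;Y_d,Y_{\ol\Lambda}\mid X_{\ol\Lambda})
&\stackrel{(a)}{\le} h(Y_{\ol\Lambda})-h(Z_{\ol\Lambda})
 +h\Bigl(\sum_{i\le k}h_{id}X_i+Z\Bigr)-h(Z)\\
&\stackrel{(b)}{\le}\log(1+A_k)+\log(1+kB_k).
\end{align*}
In (a) we subtract the known signals $X_{\ol\Lambda}$ from $Y_d$ and drop the
conditioning. In (b) we use that Gaussians maximize entropy, together with the
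Cauchy--Schwarz inequality.

Let $w_i=\max\{i-1,1\}/\Gamma$ for $1\le i\le N+1$. These weights are
nondecreasing, $w_1+\dots+w_N=1$, and $w_{N+1}=N/\Gamma\le1$. Since
$1+kB_k\le\Gamma w_{k+1}(1+B_k)$, the bound on the $k$th cut gives
\begin{equation}\label{eq:cut}
\frac{2^R}{1+B_k}\ \le\ w_{k+1}(1+A_k)\ \le\ 1+\sum_{i>k}w_ia_i ,
\qquad 0\le k\le N.
\end{equation}

\emph{The rates.} Define
\[
u_k=\max\Bigl\{\frac{2^R}{1+B_k}-1,\ 0\Bigr\}\quad(0\le k\le N),\qquad
R_k=\log\frac{1+u_{k-1}}{1+u_k}\quad(k\in\mathcal N).
\]
This is the greedy split: $\log(1+u_k)$ is the rate left over after relays
$1,\dots,k$ have taken all they can forward. By the definition and
\eqref{eq:cut},
\begin{equation}\label{eq:u}
2^R-1=u_0\ge u_1\ge\dots\ge u_N=0,\qquad u_k\le\sum_{i>k}w_ia_i .
\end{equation}
Hence the $R_k$ are nonnegative and sum to $R$.

\emph{The second hop.} The product $(1+u_k)(1+B_k)=\max\{2^R,1+B_k\}$ is
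nondecreasing in $k$. This is exactly \eqref{eq:mac}, so the rates lie in
$\CMAC$.

\emph{The first hop.} Let $m$ be the number of relays with $a_k>0$. By
\eqref{eq:u}, $u_k=0$ for $k\ge m$. Set $p_k=(u_{k-1}-u_k)/a_k$ for $k\le m$
and $p_k=0$ for $k>m$. Then $p_k\ge0$ and
\begin{equation}\label{eq:p}
a_kp_k=u_{k-1}-u_k,\qquad k\in\mathcal N.
\end{equation}
With the convention $1/a_0=0$,
\begin{equation}\label{eq:abel}
\sum_{k=1}^N p_k
\stackrel{(a)}{=}\sum_{k=1}^m\Bigl(\frac1{a_k}-\frac1{a_{k-1}}\Bigr)u_{k-1}
\stackrel{(b)}{\le}\sum_{k=1}^m\Bigl(\frac1{a_k}-\frac1{a_{k-1}}\Bigr)
   \sum_{i=k}^m w_ia_i
\stackrel{(c)}{=}\sum_{i=1}^m w_i\le1 .
\end{equation}
Here (a) is summation by parts, using $u_m=0$. Step (b) is \eqref{eq:u}, and is
valid because the ordering of the relays makes every bracket nonnegative. In
(c) we exchange the sums; the brackets with $k\le i$ add up to $1/a_i$.

Now choose
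\begin{equation}\label{eq:Q}
Q_k=\frac{p_1+\dots+p_k}{1+u_k},\qquad 0\le k\le N.
\end{equation}
The numerator is nondecreasing and the denominator is nonincreasing, so
$0=Q_0\le\dots\le Q_N$. Also $Q_N\le1$ by \eqref{eq:abel}. By \eqref{eq:p},
\[
(1+u_k)(1+a_kQ_k)=1+u_{k-1}+a_k(p_1+\dots+p_{k-1})
=(1+u_{k-1})(1+a_kQ_{k-1}).
\]
This is exactly \eqref{eq:bc}, so the rates lie in $\CBC$. Therefore
$R_{PDF}\ge R$, and Theorem~\ref{thm:pdf} is proved. \hfill$\square$

\subsection{Discussion}

The two observations below are not needed for either theorem.

First, the argument for the first hop used only \eqref{eq:u}, with nonnegative
weights summing to one. Take any $0=\phi_0\le\phi_1\le\dots\le\phi_N$, and put
\[
R'=\min_{0\le k\le N}\bigl\{\phi_k+\log(1+A_k/N)\bigr\},\qquad
u_k=\max\{2^{R'-\phi_k}-1,\,0\}.
\]
Then \eqref{eq:u} holds with $R'$ in place of $R$ and $w_i=1/N$. We obtain a
point of $\CBC$ with sum rate $R'$ and
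$R_1+\dots+R_k=\min\{R',\phi_k\}\le\phi_k$. For
$\phi_k=I(X_1,\dots,X_k;Y_d\mid X_{k+1},\dots,X_N)$, these are the second-hop
constraints of the coherent strategy of Li and Kim, and $R'$ is the rate from
which they deduce their $\log N$ gap \cite[Section VI]{LK}. So duality and
Edmonds' theorem can be removed from that proof too.

Second, the constant in Theorem~\ref{thm:pdf} cannot be lowered by more than
one bit. Let $N\ge2$, $n=\lfloor N/2\rfloor$, $x>0$ and $L=(1+Nx)(1+N^2x)$.
Take positive real gains with $(a_i,b_i)=(L,x)$ for $i\le n$ and
$(a_i,b_i)=(x,L)$ for $i>n$. The MAC limits the total rate of the first group to
$\log(1+nx)$. The relays of the second group have statistically identical
observations, so the BC limits their total rate to $\log(1+x)$. Hence
\[
R_{PDF}\le\log(1+x)+\log(1+nx).
\]
For the cutset bound, take $\mathcal{CN}(0,P)$ inputs that are independent
except that $X_1=\dots=X_n$. Every cut other than $\{1,\dots,n\}$ crosses a
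link of SNR $L$ whose input is independent of all other inputs, and so has
value at least $\log(1+L)$. The remaining cut therefore attains the minimum,
and
\[
\ol C\ge\log\bigl(1+(N-n)x\bigr)+\log(1+n^2x).
\]
As $x\to\infty$, the difference of the two right-hand sides tends to
$\log\bigl(n(N-n)\bigr)=\log\lfloor N^2/4\rfloor\ge\log\Gamma-1$.

\section{Noisy Network Coding}\label{sec:nnc}

In this section, we prove Theorem~\ref{thm:nnc}, keeping $R$, $R_k$ and $p_k$
from the proof above. By \cite[Theorem 1]{NNC}, noisy network coding achieves
every rate below
\begin{equation}\label{eq:nnc}
\min_{\Lambda\subseteq\mathcal N}\Bigl\{
I(X_s,X_\Lambda;Y_d,\hat Y_{\ol\Lambda}\mid X_{\ol\Lambda})
-I(Y_\Lambda;\hat Y_\Lambda\mid X_s,X_{\mathcal N},\hat Y_{\ol\Lambda},Y_d)
\Bigr\}
\end{equation}
for any independent inputs meeting the power constraints and any quantizers
$p(\hat y_i\mid y_i,x_i)$. We write $R_{NNC}$ for the supremum of
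\eqref{eq:nnc} over these choices.

Take all inputs to be $\mathcal{CN}(0,P)$. If $p_i>0$, let $\hat Y_i$ be $Y_i$
plus independent $\mathcal{CN}(0,(2/p_i-1)\sigma^2)$ noise. If $p_i=0$, let
$\hat Y_i=0$. Then $\hat Y_i$ observes $X_s$ at SNR $a_ip_i/2$, and
$I(Y_i;\hat Y_i\mid X_s)=-\log(1-p_i/2)$. The variables of the two hops are
independent, so the term of \eqref{eq:nnc} indexed by $\Lambda$ equals
\begin{equation}\label{eq:three}
\log\Bigl(1+\sum_{k\in\Lambda}b_k\Bigr)
+\log\Bigl(1+\frac12\sum_{k\in\ol\Lambda}a_kp_k\Bigr)
+\log\prod_{k\in\Lambda}\Bigl(1-\frac{p_k}2\Bigr).
\end{equation}
By \eqref{eq:mac} and \eqref{eq:p}, respectively,
\[
R_k\le\log\Bigl(1+\frac{b_k}{1+\sum_{j<k}b_j}\Bigr),\qquad
R_k=\log\Bigl(1+\frac{a_kp_k}{1+\sum_{j>k}a_jp_j}\Bigr).
\]
Restrict the sums over $j$ to $\Lambda$ in the first expression and to
$\ol\Lambda$ in the second. This can only increase both expressions, and they
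then telescope:
\[
\sum_{k\in\Lambda}R_k\le\log\Bigl(1+\sum_{k\in\Lambda}b_k\Bigr),\qquad
\sum_{k\in\ol\Lambda}R_k\le\log\Bigl(1+\sum_{k\in\ol\Lambda}a_kp_k\Bigr).
\]
So the first two terms of \eqref{eq:three} add up to at least $R-1$. By
\eqref{eq:abel}, the product in the third term is at least
$1-\frac12\sum_kp_k\ge\frac12$. Hence \eqref{eq:three} is at least $R-2$ for
every $\Lambda$, and Theorem~\ref{thm:nnc} is proved. \hfill$\square$

\section{Conclusion}

We proved the two capacity approximations of Chern and \"Ozg\"ur from one
greedy split of the message. Because the relays are ordered by their gains from
the source, a summation by parts over $N+1$ cuts does the work of polymatroid
intersection. It also provides explicit rates, powers and quantization levels.
We do not know a comparably short argument for nodes with several antennas,
where no such order is available.

\end{document}
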